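# A short proof of the Lester–Wigman theorem on lattice points near circles, in the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disc of radius $R$ cuts an area from the unit square around each lattice point near its boundary. Lester and Wigman proved that these areas are asymptotically uncorrelated for pairs of points at a prescribed angular separation of order $k/R$, provided $k\to\infty$ and $k\le R^{1/2-o(1)}$. We give a short proof whose only analytic inputs are Weyl's criterion and the Riemann–Lebesgue lemma. It works whenever $k\to\infty$ and $k=o(R)$, and we show that this range is optimal.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. Put $\Lambda=\mathbb Z[i]$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\langle z,w\rangle=\operatorname{Re}(z\bar w)$ and $e(t)=e^{2\pi it}$. Let
$$h=1/\sqrt2,\qquad I=(-h,h),\qquad S=[-\tfrac12,\tfrac12]^2,\qquad \mathcal K=\sqrt8\,\pi R .$$
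Write nonzero lattice points as $\lambda=(R+r_\lambda)e^{i\theta_\lambda}$, and define
$$\Gamma_R=\{\lambda\in\Lambda: r_\lambda\in I\},\qquad A_R(\lambda)=\operatorname{area}\{u\in S:|\lambda+u|\le R\}.$$
Replacing the disc by a half-plane gives the model area
$$a(\theta,r)=\operatorname{area}\{u\in S: r+\langle u,e^{i\theta}\rangle\le0\}.$$
For real $k>0$, let $\mathcal P=\mathcal P(k,R)$ be the set of pairs $(\lambda,\mu)\in\Gamma_R^2$ with
$$\theta_\lambda-\theta_\mu\in\Big[\frac k{\mathcal K},\frac{k+2\pi}{\mathcal K}\Big]\pmod{2\pi},$$
and put
$$\operatorname{Cor}(k,R)=\frac1{\mathcal K}\sum_{(\lambda,\mu)\in\mathcal P}\big(A_R(\lambda)-\tfrac12\big)\big(A_R(\mu)-\tfrac12\big).$$

**Theorem 1.** *Let $k,R\to\infty$ with $k=o(R)$. Then $\operatorname{Cor}(k,R)\to0$. More generally, for every continuous $H$ on $[0,1]^2$,*
$$\frac1{\mathcal K}\sum_{(\lambda,\mu)\in\mathcal P}H\big(A_R(\lambda),A_R(\mu)\big)\longrightarrow\frac1{4\pi}\int_{\mathbb T}\int_I\int_I H\big(a(\theta,r),a(\theta,r')\big)\,dr\,dr'\,d\theta. \tag{1}$$

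### Previous results

In the range $k\le R^{1/2-o(1)}$, the first assertion is the main result of Lester and Wigman [LW, Theorem 1.5], and (1) is their Theorem 2.5.

Their proof [LW, §§6, 8–10] expands the angular window into about $R$ Fourier modes and applies a Voronoi-type formula to both lattice points. It then sums the resulting products of Bessel functions by two further Poisson summations, and twice applies the uniform stationary phase estimates of Blomer, Khan and Young. I know of no other proof.

Lester, Waxman and Yesha [LWY] use similar summation formulae for a related variance problem. Bordignon and Kurlberg [BK] prove an analogous decorrelation theorem for $k=O(R^{1-\varepsilon})$, by viewing the circle as a flow on the two-torus and using Farey dissections. Their statistic is a different one: it pairs the $j$-th and $(j+k)$-th squares crossed by the circle.

### What is new

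The main contribution is the proof of Theorem 1, which is contained entirely in Section 2. Move two observers round the circle, keeping them at angular distance $k/\mathcal K$. The lattice points they see nearby depend only on their positions modulo $\Lambda$, and these positions become jointly equidistributed. Up to a negligible error, the pair count is the average along this motion of one fixed function on one fixed torus. We can therefore treat one Fourier mode at a time, with no uniformity in the mode.

The equidistribution of dilated curves in tori goes back to Randol [R], and its proof by the Riemann–Lebesgue lemma to Strichartz [Str]. Deducing local statistics of lattice points from equidistribution is a familiar strategy; see [MS, EMV].

The remaining sections are supplements, and Theorem 1 does not depend on them.

- Section 3 shows that $k=o(R)$ cannot be relaxed to $k\le\varepsilon R$.
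- Section 4 improves the error term in the pair count [LW, Theorem 6.2], so the simpler method loses nothing quantitatively.
- Section 5 briefly recovers Theorems 1.1(ii), 1.2 and 1.4 of [LW].

## 2. Proof of Theorem 1

Put $\alpha=k/\mathcal K$. The hypotheses say that
$$\alpha\to0,\qquad R\alpha\to\infty .$$
All integrals are with respect to Lebesgue measure, so $\mathbb T$ has mass $2\pi$ and $\mathbb C/\Lambda$ has mass $1$.

### Step 1. The two observers equidistribute

**Lemma 2.** *For every continuous $\Phi$ on the torus $X=\mathbb T\times(\mathbb C/\Lambda)^2$,*
$$\int_{\mathbb T}\Phi\big(\theta,Re^{i(\theta+\alpha)},Re^{i\theta}\big)\,d\theta\longrightarrow\int_X\Phi .$$

*Proof.* Trigonometric polynomials are dense in $C(X)$, so we may assume that
$$\Phi(\theta,x,y)=e^{i\ell\theta}\,e\big(\langle m,x\rangle+\langle n,y\rangle\big),\qquad \ell\in\mathbb Z,\quad m,n\in\Lambda .$$
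If $m=n=0$, the two sides are equal. Otherwise the right side is $0$, and the left side is
$$\int_{\mathbb T}e^{i\ell\theta}e\big(\langle\xi,e^{i\theta}\rangle\big)\,d\theta,\qquad \xi=R\,(e^{-i\alpha}m+n). \tag{2}$$
If $m+n\ne0$, then $|\xi|\sim R|m+n|$. If $n=-m\neq0$, then $|\xi|\sim R\alpha|m|$. In both cases $|\xi|\to\infty$.

After a translation of $\theta$, the integral (2) has the same modulus as $\int_{\mathbb T}e^{i\ell\theta}e(|\xi|\cos\theta)\,d\theta$. Substitute $t=\cos\theta$ on each half of the circle. Since $(1-t^2)^{-1/2}$ is integrable on $(-1,1)$, the integral tends to $0$ by the Riemann–Lebesgue lemma. ∎

### Step 2. Unfolding

For nonzero $\lambda,\mu\in\Lambda$, define $s=s_{\lambda\mu}\in(-\pi R,\pi R]$ by
$$\theta_\lambda-\theta_\mu\equiv\alpha+s/R\pmod{2\pi}.$$

**Lemma 3.** *For every continuous, compactly supported $F$ on $\mathbb T\times\mathbb R^3$,*
$$\frac1R\sum_{\lambda,\mu}F(\theta_\mu,r_\lambda,r_\mu,s_{\lambda\mu})\longrightarrow\int F .$$

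*Proof.* Fix $w\in C_c(\mathbb R)$ with $\int w=1$. Define $G\in C_c(\mathbb T\times\mathbb C^2)$ and its periodisation $\Phi$ by
$$G(\theta,z,z')=F\big(\theta,\operatorname{Re}z,\operatorname{Re}z',\operatorname{Im}z-\operatorname{Im}z'\big)\,w(\operatorname{Im}z'),$$
$$\Phi(\theta,x,y)=\sum_{\lambda,\mu\in\Lambda}G\big(\theta,e^{-i\theta}(\lambda-x),e^{-i\theta}(\mu-y)\big).$$
The sum is locally finite, so $\Phi$ is continuous on $X$. Rotations preserve area, so $\int_X\Phi=\int G=\int F$. Lemma 2 therefore gives
$$\sum_{\lambda,\mu}Q_{\lambda\mu}\longrightarrow\int F,\qquad\text{where}\quad Q_{\lambda\mu}=\int_{\mathbb T}G\big(\theta,\,e^{-i\theta}\lambda-Re^{i\alpha},\,e^{-i\theta}\mu-R\big)\,d\theta. \tag{3}$$

In $Q_{\lambda\mu}$, substitute $\theta=\theta_\mu-t/R$ with $|t|\le\pi R$. The last two arguments of $G$ become $e^{i\alpha}z$ and $z'$, where
$$z=(R+r_\lambda)e^{i(s+t)/R}-R,\qquad z'=(R+r_\mu)e^{it/R}-R. \tag{4}$$
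If $z$ and $z'$ are bounded, then so are $r_\mu$, $t$, $r_\lambda$ and $s$. Hence there is a constant $B$, depending only on $F$ and $w$, such that the integrand vanishes unless
$$|r_\lambda|,\ |r_\mu|,\ |s|,\ |t|\le B .$$
Enlarge $B$ so that these bounds also hold on the supports of $F$ and $w$. In this range,
$$z=r_\lambda+i(s+t)+O(1/R),\qquad z'=r_\mu+it+O(1/R). \tag{5}$$
Since $\alpha\to0$ and $G$ is uniformly continuous, we get, uniformly in $\lambda$ and $\mu$,
$$R\,Q_{\lambda\mu}=\int_{-B}^{B}F(\theta_\mu,r_\lambda,r_\mu,s)\,w(t)\,dt+o(1)=F(\theta_\mu,r_\lambda,r_\mu,s)+o(1). \tag{6}$$

The error in (6) is zero unless $|r_\lambda|,|r_\mu|,|s|\le B$, and only $O(R)$ pairs satisfy these bounds. Indeed, the unit squares centred at the possible $\mu$ have disjoint interiors and lie in an annulus of area $O(R)$, and $\lambda$ lies within $O(1)$ of $e^{i\alpha}\mu$. Summing (6), dividing by $R$ and using (3) proves the lemma. ∎

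### Step 3. Areas

Since $2\pi R/\mathcal K=h$, a pair belongs to $\mathcal P$ exactly when $(r_\lambda,r_\mu,s_{\lambda\mu})\in I\times I\times[0,h]$. Approximate the indicator of this box from above and below by continuous functions. As $hR/\mathcal K=1/(4\pi)$, Lemma 3 gives, for every continuous $f$ on $\mathbb T\times\mathbb R^2$,
$$\frac1{\mathcal K}\sum_{(\lambda,\mu)\in\mathcal P}f(\theta_\mu,r_\lambda,r_\mu)\longrightarrow\frac1{4\pi}\int_{\mathbb T\times I\times I}f. \tag{7}$$
In particular, $\#\mathcal P\sim\mathcal K$.

A strip of width $d$ meets $S$ in area at most $\sqrt2\,d$. It follows that $a$ is Lipschitz. Since $|\lambda+u|=R+r_\lambda+\langle u,e^{i\theta_\lambda}\rangle+O(1/R)$ for $\lambda\in\Gamma_R$ and $u\in S$, it also follows that
$$A_R(\lambda)=a(\theta_\lambda,r_\lambda)+O(1/R). \tag{8}$$
On $\mathcal P$ we have $\theta_\lambda-\theta_\mu\to0$ uniformly in $\mathbb T$. So, uniformly on $\mathcal P$,
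$$H\big(A_R(\lambda),A_R(\mu)\big)=H\big(a(\theta_\mu,r_\lambda),a(\theta_\mu,r_\mu)\big)+o(1),$$
and (1) follows from (7).

Finally, the symmetry $u\mapsto-u$ of $S$ shows that $a(\theta,r)-\frac12$ is odd in $r$. Hence the right side of (1) vanishes for $H(x,y)=(x-\frac12)(y-\frac12)$. This completes the proof of Theorem 1. ∎

**Remark.** Deleting the first observer, that is, the variables $x,m,\lambda,z,s$, from Steps 1 and 2 gives
$$\frac1R\sum_\mu F(\theta_\mu,r_\mu)\longrightarrow\int F\qquad\big(F\in C_c(\mathbb T\times\mathbb R),\ R\to\infty\big). \tag{9}$$
Thus the points $(\theta_\mu,r_\mu)$, $\mu\in\Gamma_R$, equidistribute in $\mathbb T\times I$, which is [LW, Proposition 2.1].

## 3. The range is optimal

**Proposition 4.** *For every $\varepsilon>0$ there are $c\in(0,\varepsilon)$ and real numbers $k(R)=cR+O(1)$ such that $\liminf_{R\to\infty}|\operatorname{Cor}(k(R),R)|>0$.*

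*Proof.* Let $q=N+i$ and $\beta=2\arg q$, so that $e^{i\beta}=q/\bar q$. Choose the positive integer $N$ so large that $c=\sqrt8\,\pi\beta<\varepsilon$.

For $k=cR$ the angular window begins at $\beta$. Increasing $k$ by a sufficiently small $\eta=\eta(R)\in(0,1)$ removes the pairs with $\theta_\lambda-\theta_\mu\equiv\beta$ and changes nothing else. Thus
$$\operatorname{Cor}(cR,R)-\operatorname{Cor}(cR+\eta,R)=\frac1{\mathcal K}\sum_{\substack{\lambda,\mu\in\Gamma_R\\ \theta_\lambda-\theta_\mu\equiv\beta}}\big(A_R(\lambda)-\tfrac12\big)\big(A_R(\mu)-\tfrac12\big).$$
It suffices to show that the last sum is $\gg_q R$.

For a pair in this sum, $\lambda-e^{i\beta}\mu=(r_\lambda-r_\mu)e^{i\theta_\lambda}$ is a vector of the lattice $\bar q^{-1}\Lambda$ of length less than $\sqrt2$. If it is nonzero, then $\theta_\lambda$ lies in a finite set depending only on $q$. This accounts for $O_q(1)$ pairs.

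Every other pair has $r_\lambda=r_\mu=r$, and by (8) contributes
$$\big(a(\theta_\lambda,r)-\tfrac12\big)\big(a(\theta_\mu,r)-\tfrac12\big)+O(1/R).$$
The errors total $O(1)$. Both factors have the sign of $-r$, so their product is nonnegative, and it is $\gg1$ when $\frac14<r<\frac12$. By (9) at radius $R/|q|$, there are $\gg_qR$ points $\nu\in\Lambda$ with $\frac14<|q\nu|-R<\frac12$. Each gives such a pair, namely $(\lambda,\mu)=(q\nu,\bar q\nu)$. ∎

## 4. A rate of convergence

**Theorem 5.** *Let $1\le k\le R^{3/4}$, let $I_1,I_2\subseteq I$ be intervals, and let $J\subseteq\mathbb T$ be an arc. Let $N$ count the pairs in $\mathcal P$ with $r_\lambda\in I_1$, $r_\mu\in I_2$ and $\theta_\lambda\in J$. Then for every $\varepsilon>0$,*
$$\frac N{\mathcal K}=\frac{|I_1||I_2||J|}{4\pi}+O_\varepsilon\big(k^{-1/3+\varepsilon}+R^{-1/7+\varepsilon}\big).$$

This contains [LW, Theorem 6.2], which requires $k\le R^{1/2}$ and whose error term is $\gg k^{-1/5}+R^{-1/9}$ for every choice of its parameters.

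*Proof.* Put $\delta=k^{-1/3}+R^{-1/7}$. Since $N=O(R)$, we may assume that $\delta$ is small. We may also assume that $\varepsilon<1/4$.

*Smoothing.* Fix a smooth $\phi\ge0$ supported in $[-1,1]$ with $\int\phi=1$, and let $\phi_\delta(t)=\delta^{-1}\phi(t/\delta)$. For an interval or arc $E$, let $E^+$ and $E^-$ be $E$ lengthened and shortened by $3\delta$ at each end. (The result may be empty or the whole circle.) For either sign, put $\chi_E=1_{E^\pm}*\phi_\delta$ and
$$f(x+iy)=\chi_{I_1}(x)\chi_{[0,h]}(y),\qquad g(x+iy)=\chi_{I_2}(x)\phi_\delta(y),$$
$$M^\pm=\int_{J^\pm-\alpha}\ \sum_{\lambda,\mu}f\big(e^{-i(\theta+\alpha)}\lambda-R\big)\,g\big(e^{-i\theta}\mu-R\big)\,d\theta .$$

With $\theta=\theta_\mu-t/R$, the arguments of $f$ and $g$ are the numbers $z,z'$ of (4). As before, only bounded $r_\lambda,r_\mu,s,t$ matter. By (5), wherever $\phi_\delta(\operatorname{Im}z')\ne0$ we have
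$$|z-(r_\lambda+is)|<2\delta,\qquad |z'-r_\mu|<2\delta,\qquad \theta+\alpha\equiv\theta_\lambda+O(1/R).$$
Moreover, $\int_{-1}^{1}\phi_\delta(\operatorname{Im}z')\,dt=1+O(1/R)$. So each pair counted by $N$ contributes $R^{-1}+O(R^{-2})$ to $M^+$, and at most that much to $M^-$. No other pair contributes to $M^-$. Therefore
$$M^--O(1/R)\le N/R\le M^++O(1/R). \tag{10}$$

*Fourier expansion.* By Poisson summation, with $\xi$ as in (2),
$$M^\pm=\sum_{m,n\in\Lambda}\int_{J^\pm-\alpha}\hat f\big(e^{-i(\theta+\alpha)}m\big)\,\hat g\big(e^{-i\theta}n\big)\,e\big(-\langle\xi,e^{i\theta}\rangle\big)\,d\theta .$$
The term $m=n=0$ equals $h|I_1||I_2||J|+O(\delta)$.

For the other terms we use the submultiplicative norm $\|u\|=\sup|u|+\int_{\mathbb T}|u'|$. The circle splits into eight arcs, on each of which the phase $\langle\xi,e^{i\theta}\rangle$ has monotone derivative and has first or second derivative $\gg|\xi|$ in modulus. Van der Corput's lemma [Ste, Ch. VIII, §1.2] thus gives, for any arc $J'$,
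$$\int_{J'}u(\theta)\,e\big(-\langle\xi,e^{i\theta}\rangle\big)\,d\theta\ll(1+|\xi|)^{-1/2}\|u\|. \tag{11}$$

Write $[\zeta]=1+|\zeta|$. The transform $\widehat{1_{E^\pm}}(t)$ and its derivative are $O([t]^{-1})$, and $\hat\phi$ is a Schwartz function. So for every fixed $D$,
$$|\hat f(\zeta)|+|\nabla\hat f(\zeta)|\ll\frac{[\delta\zeta]^{-D}}{[\operatorname{Re}\zeta][\operatorname{Im}\zeta]},\qquad |\hat g(\zeta)|+|\nabla\hat g(\zeta)|\ll\frac{[\delta\zeta]^{-D}}{[\operatorname{Re}\zeta]} .$$
The arc-length integrals of $[\operatorname{Re}\zeta]^{-1}$ and $[\operatorname{Im}\zeta]^{-1}$ over $|\zeta|=\rho$ are $O(\log(2+\rho))$, and one of $[\operatorname{Re}\zeta]$, $[\operatorname{Im}\zeta]$ is always $\gg[\zeta]$. Hence, as functions of $\theta$,
$$\|\hat f(e^{-i\theta}m)\|\ll\frac{\log(2+|m|)}{[m]\,[\delta m]^{D}},\qquad \|\hat g(e^{-i\theta}n)\|\ll\frac{\log(2+|n|)}{[\delta n]^{D}} .$$

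Put $P=\delta^{-1-\varepsilon}$. For $D$ large in terms of $\varepsilon$, the terms with $\max(|m|,|n|)>P$ total $O(\delta)$. In the remaining terms $\alpha|m|\le\frac12$, because $P\le R^{1/4}$ and $k\le R^{3/4}$. Thus $|\xi|\ge\frac12R|m+n|$ if $m+n\neq0$, while $|\xi|\gg k|m|$ if $n=-m$. By (11), the remaining terms with $(m,n)\ne(0,0)$ total
$$\begin{aligned}&\ll(\log P)^2\Big(k^{-1/2}\sum_{0<|m|\le P}|m|^{-3/2}+R^{-1/2}\sum_{|m|\le P}[m]^{-1}\sum_{0<|v|\le2P}|v|^{-1/2}\Big)\\ &\ll(\log P)^2\big(k^{-1/2}P^{1/2}+R^{-1/2}P^{5/2}\big).\end{aligned}$$
This is $O(\delta^{1-3\varepsilon})$, since $k^{-1/2}\le\delta^{3/2}$ and $R^{-1/2}\le\delta^{7/2}$. The theorem follows from (10). ∎

## 5. Correlations in the angular ordering

Order $\Gamma_R$ cyclically by argument, breaking ties arbitrarily. For an integer $k\ge0$, let $\mu^{(k)}$ be the $k$-th successor of $\mu$. The following results are [LW, Theorems 1.1(ii), 1.2 and 1.4]. Our existence proof condenses the strip-model argument of [LW]. For the vanishing on average, the ergodic theorem replaces their variance and pair estimates (compare the discussion in [LW, §3.3]).

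**Proposition 6.** *The limits*
$$C_k=\lim_{R\to\infty}\frac1{\#\Gamma_R}\sum_{\mu\in\Gamma_R}\Big(A_R(\mu)A_R(\mu^{(k)})-\frac14\Big)$$
*exist, and $\frac1L\sum_{k=1}^LC_k\to0$ as $L\to\infty$. The limiting variance is*
$$C_0=\frac14-\frac{2+\sqrt2+5\log(1+\sqrt2)}{15\sqrt2\,\pi}.$$

*Proof.* When $\tan\theta$ is irrational, the flow $x\mapsto x-ite^{i\theta}$ on $\mathbb C/\Lambda$ is minimal and ergodic. Its first return map to the segment $Ie^{i\theta}$ is therefore an ergodic, length-preserving map $T_\theta$ of $I$. The orbit of $re^{i\theta}$ is at $r'e^{i\theta}$ at time $t$ exactly when $r'+it\in r+e^{-i\theta}\Lambda$. So for $k\ge1$, the number $T_\theta^kr$ is the real part of the $k$-th lowest point of $r+e^{-i\theta}\Lambda$ in the half-strip $I+i(0,\infty)$.

Take any sequence $R\to\infty$. By (9) and Skorokhod's representation theorem, we may couple uniformly random points $\mu\in\Gamma_R$ so that $(\theta_\mu,r_\mu)$ converges almost surely to a uniform point $(\theta,r)$ of $\mathbb T\times I$. For each fixed $v\in\Lambda$, with angle differences taken in $(-\pi,\pi]$,
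$$r_{\mu+v}+iR(\theta_{\mu+v}-\theta_\mu)\longrightarrow r+e^{-i\theta}v .$$
A bound on the left side gives a bound on $v$, so only finitely many $v$ compete to be among the first $k$ successors. Almost surely, the points on the right have distinct imaginary parts and avoid the lines $\operatorname{Re}z=\pm h$. Hence $(\theta_{\mu^{(k)}},r_{\mu^{(k)}})\to(\theta,T^k_\theta r)$ almost surely. By (8) and bounded convergence,
$$C_k=\mathbb E\big[a(\theta,r)\,a(\theta,T_\theta^kr)\big]-\tfrac14 .$$

The mean of $a(\theta,\cdot)$ over $I$ is $\frac12$. Birkhoff's theorem gives $\frac1L\sum_{k=1}^La(\theta,T_\theta^kr)\to\frac12$ almost surely, and so $\frac1L\sum_{k=1}^LC_k\to0$.

Lastly, $C_0=\frac14-\mathbb E[a(1-a)]$. If $U,U'$ are independent uniform points of $S$, then for fixed $(\theta,r)$,
$$a(1-a)=\mathbb P\big(\langle U,e^{i\theta}\rangle\le-r<\langle U',e^{i\theta}\rangle\big).$$
Averaging over $r$ and then over $\theta$ gives $\mathbb E[a(1-a)]=\mathbb E|U-U'|/(\sqrt2\,\pi)$. The mean distance in the unit square is the classical constant $\mathbb E|U-U'|=(2+\sqrt2+5\log(1+\sqrt2))/15$; see [G]. ∎

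The conjecture of Lester and Wigman that $C_k\to0$ without averaging is not addressed here.
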